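\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\newcommand{\olF}{\overline F}
\newcommand{\bt}{\mathbf t}
\newcommand{\by}{\mathbf y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Heavy traffic and heavy tails for networks]{Heavy traffic and heavy tails for generalised Jackson networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q^{(a)}$ be the stationary queue-length vector of an open generalised Jackson network whose spare capacities are proportional to $a$. The number of stations and the routing are arbitrary. The service times have finite variance, and some of them have regularly varying tails. We find asymptotics for $\pr(c\cdot Q^{(a)}>x)$, as $a\to0$, which are uniform in $x\ge0$. For one station the answer is known to be the sum of a Brownian term and a big-jump term. We show that this remains true for the total population of a network, but fails in general for an individual queue. There are intermediate regimes, in which big jumps saturate some stations and a Brownian fluctuation does the rest. We determine all these regimes, and the sharp ranges of validity of the two classical approximations. The formula on the whole axis is proved for spare capacities outside finitely many hyperplanes. The description of the transition needs no such restriction.
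\end{abstract}
\maketitle

\section{Introduction and statement of the results}
\subsection{Introduction}
Let $Q^{(a)}(t)$, $a>0$, be the queue-length processes of a family of networks with $d$ single-server first-come-first-served stations, fed by finitely many renewal sources. Stations and sources are together called \emph{nodes}, and a source is regarded as a server that is never idle. The $n$th service at node $k$ lasts $\sigma_{k,n}/\mu_k$, where the $\sigma_{k,n}$ are copies of a positive random variable $\sigma_k$ with mean one and tail $\olF_k$. A customer leaving node $k$ joins station $j$ with probability $p_{kj}$, and leaves the network with the remaining probability. All service times and routing decisions are independent.

We assume that the matrix $P=(p_{ij})_{i,j\le d}$ of transitions between stations has spectral radius less than one, and put $R=\mathrm{Id}-P^\top$. Each source $k$ has a fixed rate $\mu_k=\lambda_k>0$. The throughputs of the stations solve $\lambda_j=\sum_k\lambda_kp_{kj}$ and are assumed positive. The stations work at rates
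$$
\mu_j=\lambda_j+ab_j,\qquad j=1,\dots,d,
$$
where $b_1,\dots,b_d>0$ are fixed. We suppose that the Markov process of queue lengths and residual times is stationary, and write $Q^{(a)}=Q^{(a)}(0)$. A stationary law exists and is unique if, for example, the interarrival times are unbounded and spread out \cite{Dai}. Our results apply to any stationary law.

The classical approximation to $Q^{(a)}$ is Brownian. As $a\to0$, the vector $aQ^{(a)}$ converges weakly to the stationary law of a reflected Brownian motion in the orthant; see Reiman \cite{Rei} for the processes and \cite{GZ,BL09} for the stationary laws. The limit has exponential tails. For fixed $a$, however, heavy-tailed services produce heavy-tailed queues. One would like to know up to which level the Brownian approximation can be trusted, and what replaces it.

For a single station this is well understood. The M/G/1 queue was treated by Olvera-Cravioto, Blanchet and Glynn \cite{OBG}, Olvera-Cravioto and Glynn \cite{OG}, and Blanchet and Lam \cite{BLam}. Denisov and Kugler \cite{DK} considered the maximum $M^{(a)}$ of a general random walk with drift $-a$ and variance $\sigma^2$, and hence the GI/GI/1 queue. For regularly varying tails of index $-\alpha<-2$ their result can be written as
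\begin{equation}\label{one}
\pr(M^{(a)}>x)\sim e^{-2ax/\sigma^2}+\frac1a\olF^I(x)\mathbf 1\{ax\ge1\},\qquad a\to0,
\end{equation}
uniformly in $x\ge0$, where $\olF^I$ is the integrated tail of the increments. As in Nagaev's theorem for sums \cite{Nag}, the two approximations are simply added. There is one transition point, at $\frac12(\alpha-2)\sigma^2a^{-1}\ln(1/a)$.

The results on heavy tails in networks that we know of concern a fixed load. They cover tandem queues \cite{BF}, the time needed to empty a generalised Jackson network \cite{BFL}, its busy period \cite{FMY}, and two-node fluid networks \cite{FM}. Large deviations of fluid networks over a finite horizon, which may require several big jumps, were studied in \cite{CBRZ,BRZ}.

Our purpose is to find the analogue of \eqref{one} for generalised Jackson networks. It has new terms. A very long service leaves behind a large queue, so that its station then works at full speed for a long time. This takes spare capacity away from the stations downstream. Even if they remain stable, their Brownian tails become heavier. There can be a range of $x$ in which this mechanism is more likely, by a power of $a$, than both classical ones.

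\subsection{Statement of main results}
The following assumptions are in force throughout. There is a set $H$ of stations such that $\olF_j$ is regularly varying with index $-\alpha_j<-2$ for $j\in H$. At the other stations all moments of $\sigma_j$ are finite. At the sources some moment of order greater than two is finite.

Let $\phi_k$ be the change in the queue-length vector caused by a service completion at node $k$, and let $R_k=-\e\phi_k$. For a station, $R_k$ is the $k$th column of $R$. We assume that
$$
\Lambda=\sum_k\lambda_k\operatorname{Cov}(\phi_k+\sigma_kR_k)
$$
is non-singular. This holds if no station has constant service times. Finally, we fix a non-zero vector $c\ge0$ and put $I=\{i:c_i>0\}$.

Let $\Gamma$ be the reflection map with matrix $R$. Thus $\Gamma f=f+RY\ge0$, where the regulator $Y$ is non-decreasing, starts at zero, and $Y_j$ increases only when $(\Gamma f)_j=0$. For a set $U$ of stations, $\Gamma_U$ is the map associated with the principal submatrix $R_U$. Let $W$ be a centred Brownian motion with covariance $\Lambda$, put $X(t)=W(t)-Rbt$, and let $Z(t)$, $t\in\mathbb R$, be the stationary reflection of $X$.

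\smallskip
\emph{Saturated stations.} For a set $S$ of stations let $z=z^S$ solve
\begin{equation}\label{traffic}
z_j=b_j\quad(j\in S),\qquad z_j=\min\{b_j,(P^\top z)_j\}\quad(j\notin S).
\end{equation}
The solution exists and is unique by the contraction principle. The numbers $\lambda_j+az_j$ are the throughputs when the stations of $S$ have infinite queues, and
$$
U_S=\{j:z^S_j<b_j\}
$$
is the set of stations which then remain stable. We call $S$ \emph{safe} if $I\subset U_S$, and \emph{unsafe} otherwise. The empty set is safe. \emph{We assume that $H$ is unsafe}, as it is whenever $H\cap I\ne\emptyset$. Let $\mathcal M$ be the family of minimal unsafe subsets of $H$.

For safe $S$ and $U=U_S$, let $Z^S$ have the stationary law of the $\Gamma_U$-reflection of $X_U$, and put
$$
G_S(u)=\pr(c_U\cdot Z^S>u).
$$
In particular $G_\emptyset(u)=\pr(c\cdot Z(0)>u)$. For unsafe $S$ put $G_S\equiv1$.

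We call $b$ \emph{non-degenerate} if every $S\in\mathcal M$ either meets $I$ or satisfies $(P^\top z^S)_i>b_i$ for some $i\in I$. By Lemma~\ref{l.const} below, this excludes only vectors lying in finitely many hyperplanes.

\smallskip
\emph{Jumps.} Let $S\subset H$, $\bt\in(-\infty,0]^S$ and $\by\in(0,\infty)^S$. For each $j\in S$ add to $X$ a jump $y_jR_j$ at time $t_j$. Let $Z^{\bt,\by}$ be the reflection of the resulting path which agrees with $Z$ before the first jump, and put
$$
\varphi_S(u;\bt,\by)=\pr(c\cdot Z^{\bt,\by}(0)>u).
$$
Let $\bar q^{\bt,\by}$ be the corresponding fluid path, obtained by taking $W=0$. It vanishes before the first jump. With
$$
\ell=\ln(1/a),\qquad T=e^{\sqrt\ell},
$$
define
\begin{align}
J_S(a,u)&=\int_{([-T,0]\times(1,\sqrt T])^S}\varphi_S(u;\bt,\by)\prod_{j\in S}\frac{\lambda_j}{a^2}\,dt_j\,\pr(a\sigma_j\in dy_j),\label{defJ}\\
C_S&=\int_{((-\infty,0]\times(0,\infty))^S}\mathbf 1\{c\cdot\bar q^{\bt,\by}(0)>1\}\prod_{j\in S}\lambda_j\,dt_j\,\frac{\alpha_j\,dy_j}{y_j^{\alpha_j+1}}.\label{defC}
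\end{align}
We put $J_\emptyset(a,u)=G_\emptyset(u)$.

\begin{theorem}\label{t.main}
Let $b$ be non-degenerate. Then $0<C_S<\infty$ for $S\in\mathcal M$ and, as $a\to0$, uniformly in $x\ge0$,
\begin{equation}\label{main}
\begin{split}
\pr(c\cdot Q^{(a)}>x)\sim{}&\pr(c\cdot Z(0)>ax)+\sum_{\substack{\emptyset\ne S\subset H\\ S\text{ safe}}}J_S(a,ax)\\
&+\mathbf 1\{ax\ge1\}\sum_{S\in\mathcal M}C_S\prod_{j\in S}\frac{x\olF_j(x)}a.
\end{split}
\end{equation}
\end{theorem}

The right-hand side consists of a Brownian term, mixed terms and big-jump terms. We first record a case without mixed terms. It includes the total population of any network.

\begin{corollary}\label{c.two}
Let $c_j>0$ for all $j\in H$, and let $b$ be arbitrary. Let $f_j(t)$ be the value of $c\cdot\bar q$ at time $t$ after a single jump $R_j$. Then, as $a\to0$, uniformly in $x\ge0$,
$$
\pr(c\cdot Q^{(a)}>x)\sim\pr(c\cdot Z(0)>ax)+\frac{\mathbf 1\{ax\ge1\}}a\sum_{j\in H}\lambda_j\alpha_j\olF_j^I(x)\int_0^\infty f_j(t)^{\alpha_j-1}dt.
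$$
\end{corollary}

In general there are several transition points. To describe them, put
$$
w_S=\sum_{j\in S}(\alpha_j-2),\qquad \theta_S=-\lim_{u\to\infty}\frac{\ln G_S(u)}u.
$$
The limit exists, see Section~\ref{s.cor}. It is positive and finite for safe $S$, and zero otherwise. With $S$ ranging over subsets of $H$, let
$$
w_*=\min_{S\in\mathcal M}w_S,\qquad s_*=\min_{S:\,\theta_S<\theta_\emptyset}\frac{w_S}{\theta_\emptyset-\theta_S},\qquad s^*=\max_{S\text{ safe}}\frac{w_*-w_S}{\theta_S}.
$$
Then $0<s_*\le w_*/\theta_\emptyset\le s^*$.

\begin{corollary}\label{c.trans}
Let $a\to0$.
\begin{itemize}
\item[(i)] For every $b$ and every $s>0$,
$$
\pr(c\cdot Q^{(a)}>s\ell/a)=a^{\psi(s)+o(1)},\qquad\psi(s)=\min_{S\subset H}(w_S+\theta_Ss).
$$
\item[(ii)] For every $b$, the ratio of $\pr(c\cdot Q^{(a)}>x)$ to the Brownian term tends to one uniformly in $x\le s\ell/a$ if $s<s_*$. It tends to infinity at $x=s\ell/a$ if $s>s_*$.
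\item[(iii)] For non-degenerate $b$, the ratio of $\pr(c\cdot Q^{(a)}>x)$ to the last sum in \eqref{main} tends to one uniformly in $x\ge s\ell/a$ if $s>s^*$. It tends to infinity at $x=s\ell/a$ if $0<s<s^*$.
\end{itemize}
\end{corollary}

\begin{remark}\label{r.ex}
Any number of transitions can occur. Let stations $1,\dots,n$ have unit-rate Poisson inputs, $\operatorname{var}\sigma_j=1$, $b_j=1$ and indices $\alpha_1\le\dots\le\alpha_n$. Let them all feed an exponential station $n+1$ with $b_{n+1}=\beta\in(n-1,n)$, and consider the queue at that station. Then $\mathcal M=\{H\}$. The skew-symmetry condition of \cite{HW} holds, and the resulting product form gives $G_S(u)=e^{-(\beta-|S|)u/n}$ for $S\ne H$. Hence
$$
\psi(s)=\min_{0\le k\le n}\Big\{\sum_{j\le k}(\alpha_j-2)+\frac{(\beta-k)^+s}n\Big\}.
$$
The transition points are $n(\alpha_k-2)$, $1\le k<n$, and $n(\alpha_n-2)/(\beta-n+1)$.

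For instance, take $n=2$, $\alpha_1=\alpha_2=3$, $\beta=3/2$ and $x=3\ell/a$. The Brownian term is $a^{9/4}$ and the big-jump term is $a^{2+o(1)}$, while the true probability is $a^{7/4+o(1)}$. So the two-term formula \eqref{one} does not extend to networks.
\end{remark}

\subsection{Brownian network with jumps}
The main step in the proof of Theorem~\ref{t.main} is the following approximation. It holds for every $b$, in a zone which contains all the transitions of Corollary~\ref{c.trans}. Put
$$
h_j(r)=\frac r{a^2}\olF_j(r/a),\qquad h_S(r)=\prod_{j\in S}h_j(r).
$$
The products in \eqref{main} are equal to $h_S(ax)$, and $h_S(1)=a^{w_S+o(1)}$.

\begin{theorem}\label{t.gen}
As $a\to0$, uniformly in $0\le u\le\ell^2$,
\begin{equation}\label{gen}
\pr(c\cdot Q^{(a)}>u/a)\sim\sum_{S\subset H}J_S(a,u).
\end{equation}
Moreover, there are $C,\eps>0$ such that, for these $u$ and all small $a$,
\begin{equation}\label{Jb}
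\ell^{-C}h_S(1)\big(G_S(u)-Ce^{-\eps\ell^2}\big)\le J_S(a,u)\le CT^dh_S(1)G_S(u).
\end{equation}
The upper bound holds for all $u\ge0$.
\end{theorem}

\subsection{Further discussion}
Several ingredients have precedents. Equations of the type \eqref{traffic} go back to Goodman and Massey \cite{GM}; see also \cite{CM}. The selection of minimal sets of heavy-tailed causes appears in the work of Zwart, Borst and Mandjes \cite{ZBM} on a queue fed by on-off flows, and in \cite{CBRZ}. Products of a heavy tail and a light tail with reduced capacity were found by Borst and Zwart \cite{BZ} for one queue with mixed input at a fixed load. Our truncation estimates are of Fuk--Nagaev type \cite{Nag}.

The difficulty in Theorem~\ref{t.gen} is that the error of a Brownian coupling must be small compared with a probability that may involve many big jumps. One enormous service destroys the usual coupling, because it changes the busy times of the servers. Yet such a service may be far more likely than the event under study, so it cannot be discarded. We therefore build a coupling in real time, block by block. Its error at a station is a small fraction of the capacity lost by that station and by its immediate predecessors (Lemma~\ref{l.coup}). Lost capacity upstream reduces the input of the station by more than this error. This gives a sharp Brownian upper bound conditionally on an arbitrary configuration of long services (Lemma~\ref{l.cond}).

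Some cases are not covered. For degenerate $b$ and $ax\ge\ell^2$ we obtain only Lemma~\ref{l.far}, in which some constants may vanish. We do not treat safe $H$. Unlike in \cite{DK}, we do not obtain asymptotics governed by lognormal or Weibull tails, although such tails are allowed outside $H$.

\subsection{Organisation of the paper}
Theorem~\ref{t.gen} is proved in Section~\ref{s.gen}. In Section~\ref{s.main} we treat the zone $ax\ge\ell^2$ and deduce Theorem~\ref{t.main}. The corollaries are proved in Section~\ref{s.cor}.

Below, $C$ and $\eps$ are positive constants which do not depend on $a$ or $u$ and may change from line to line. Inequalities are claimed for sufficiently small $a$. We write $f(s,t]=f(t)-f(s)$, and use Potter's bounds for regularly varying functions without comment.

\section{Proof of Theorem~\ref{t.gen}}\label{s.gen}
\subsection{The reflection map}
We use two standard properties of $\Gamma$ and $\Gamma_U$ on right-continuous paths with left limits; see \cite{HR,CY} and \cite{KW,Ram} respectively.
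\begin{itemize}
\item[(R1)] The path $\Gamma f$ and its regulator are Lipschitz functions of $f$ in the uniform norm. The constant depends only on $d$ and on a bound for $R^{-1}$, and not on the time interval.
\item[(R2)] If $f'-f$ is non-negative and non-decreasing, then $\Gamma f'\ge\Gamma f$, and the increments of the regulator of $f'$ do not exceed those of $f$.
\end{itemize}
If a node $k$ is not in $U$, then $(R_k)_U\le0$. By (R2), deleting the terms that push in such directions gives an upper bound for the coordinates in $U$.

Let $z=z^S$, $U=U_S$ and $g=P^\top z-z$. Then $b-z$ is positive on $U$ and zero elsewhere, while $g$ is zero on $U$ and non-negative outside $S$. Also $g=-Rb+R(b-z)$. Hence $R_U^{-1}(Rb)_U=(b-z)_U>0$, and
\begin{equation}\label{lin}
\Gamma_{S^c}\big((\beta-Rb)_{S^c}\,t\big)=(\beta+g)_{S^c}\,t\qquad\text{if }\beta\ge0,\ \beta_U=0.
\end{equation}
Since $R_U^{-1}(Rb)_U>0$, the following holds by \cite{HW,BL07}.
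\begin{itemize}
\item[(R3)] The $\Gamma_U$-reflection of $X_U$ has a unique stationary law. This law has an exponential moment and no mass on the boundary. If the process starts at $q_0$, its law at time $t$ is within $Ce^{C|q_0|-\eps t}$ of the stationary law in total variation.
\end{itemize}

\begin{lemma}\label{l.jump}
\begin{itemize}
\item[(a)] Suppose that, for $j\in S$, the function $O_j$ increases continuously from $0$ to $y_j$ within an interval containing $t_j$, and is constant elsewhere. Let these intervals be disjoint and lie in $(s,0)$, and let the oscillation of $f$ on each of them be at most $\kappa$. Then the reflections on $[s,0]$ of $f+\sum R_jO_j$ and of $f+\sum y_jR_j\mathbf 1_{[t_j,0]}$ differ at time $0$ by at most $C\kappa$.
\item[(b)] For each $S\ne\emptyset$ there is a bounded open box $\mathcal B_S$ of pairs $(\bt,\by)$ on which $t_j<-1$, $y_j>1$ and $\inf_{[-1,0]}\bar q_j^{\bt,\by}\ge1$ for all $j\in S$.
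\end{itemize}
\end{lemma}
\begin{proof}
Consider the input $q_0+sR_j$, $0\le s\le y$, with $q_0\ge0$. First solve the reflection problem for the coordinates $k\ne j$ only. Each resulting $q_k$ is the one-dimensional reflection of a non-increasing function, and so is non-increasing. Put $Y_j=0$ and $q=q_0+sR_j+RY$. Then $(R^{-1}(q(s)-q_0))_j=s$. As $R^{-1}\ge0$, it follows that
\begin{equation}\label{gain}
q_j(s)\ge q_{0,j}+s/(R^{-1})_{jj}.
\end{equation}
So $(q,Y)$ solves the full problem. If $Y_k(y)>0$, then $q_k$ has reached zero, and therefore $q_k(y)=0$. Hence $q(y)$ is also the result of a single jump $yR_j$. This proves (a) when $f$ is constant on the intervals, and the general case follows from (R1).

For (b), write $S=\{j_1,j_2,\dots\}$ and take $-t_{j_i}\in(M^{2i-1},2M^{2i-1})$ and $y_{j_i}\in(M^{2i},2M^{2i})$. By \eqref{gain}, $\bar q_{j_i}(t_{j_i})\ge\eps M^{2i}$. The variation of the input on $(t_{j_i},0]$ is at most $CM^{2i-1}$. Now apply (R1) and take $M$ large.
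\end{proof}

All our processes will satisfy an equation of the form
\begin{equation}\label{eq}
q(s,t]=-Rb(t-s)+\xi(s,t]+\sum_kR_k(Y_k+O_k)(s,t],\qquad s\le t\le0.
\end{equation}
Here $q\ge0$, the functions $Y_k$ and $O_k$ are non-decreasing, $Y_j$ increases only when $q_j=0$, and $Y_k=0$ for sources. The next lemma places no restriction on $O_k$ for $k\notin U$.

\begin{lemma}\label{l.stab}
There are $\delta_0,C_0>0$ with the following property. Let $U=U_S$, $m>0$ and $\delta\le\delta_0$. Suppose that \eqref{eq} holds, that $\liminf_i2^{-i}|q(-2^im)|=0$, and that
$$
|\xi(-r,0]|\le\delta(r\vee m),\qquad O_j(-r,0]\le3\delta(r\vee m)\qquad(r\ge0,\ j\in U).
$$
Then $|q_U|\le C_0\delta m$ on $[-m,0]$.
\end{lemma}
\begin{proof}
Let $\beta=(b-z^S)_U>0$, and let $\bar q$ be the reflection of $q_0-R_U\beta t$, with regulator $\bar Y$. Comparison with $q_0=0$ gives $d\bar Y\le\beta\,dt$. So all coordinates of $R_U^{-1}\bar q=R_U^{-1}q_0-\beta t+\bar Y\ge0$ are non-increasing, and the $j$th decreases at rate $\beta_j$ while $\bar q_j>0$. Hence there is $\eps_0>0$ such that $\bar q(t)=0$ for $t\ge r/2$ whenever $|q_0|\le\eps_0r$.

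Suppose that $r\ge m$ and $|q_U(-r)|\le\eps_0r$. Delete the terms with $k\notin U$ from \eqref{eq} by (R2), and compare with $\bar q$ by (R1). This gives $|q_U|\le C\delta r$ on $[-r/2,0]$. If $C\delta_0\le\eps_0/2$, the supposition passes from $r$ to $r/2$. It holds for some arbitrarily large $r=2^im$, and therefore for $r=2m$.
\end{proof}

The $\liminf$ condition holds almost surely for a process that agrees with a stationary one in the remote past. Unless stated otherwise, $\delta\le\delta_0$ is from now on fixed so small that $|q|\le C_0\delta$ implies $c\cdot q<1$, and that the bound in (R3) decays exponentially in $t$ when $|q_0|\le2C_0\delta t$.

\subsection{Estimates for the Brownian network}
\begin{lemma}\label{l.bm}
\begin{itemize}
\item[(a)] $G_S(u+1)\ge\eps G_S(u)$ for all real $u$. In particular, $G_\emptyset(u)\ge\eps e^{-Cu}$ for $u\ge0$.
\item[(b)] $\varphi_S(u;\bt,\by)\le G_S(u)$, and \eqref{Jb} holds.
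\item[(c)] Fix $u_0>0$, and let $\rho$ be a fixed positive power of $a$. Uniformly in $u\ge u_0$, in $\by$, and in $\bt$ with all $t_j\le-\rho$,
$$
\varphi_S(u-\rho;\bt,\by)\le(1+o(1))\varphi_S(u+\rho;\bt,\by)+Ce^{-\eps\ell^2}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
(a) As $\Lambda$ is non-singular, with positive probability $X(0,t]$ stays within distance one of $Mt\mathbf 1$ for $t\le1$. By (R1), every coordinate of the reflected process then gains at least $M-C$, whatever the initial point. Take $M$ large and use stationarity.

(b) Let $S$ be safe and $U=U_S$. By (R2), $Z_U^{\bt,\by}(0)$ is at most the value at $0$ of the $\Gamma_U$-reflection of $X_U$ started from $Z_U(-r)$ at a time $-r<\min t_j$. Letting $r\to\infty$ gives $\varphi_S\le G_S$. The measure in \eqref{defJ} has mass at most $CT^dh_S(1)$, which proves the upper bound in \eqref{Jb}.

For the lower bound let $S\ne\emptyset$, $L=\ell^6$ and $(\bt,\by)\in L\mathcal B_S$. This box lies in the domain of \eqref{defJ} and has mass at least $\ell^{-C}h_S(1)$. Write $Z'=Z^{\bt,\by}$ and discard events of probability $O(e^{-\eps\ell^2})$. By Lemma~\ref{l.jump}(b), (R1) and (R3), we have $Z'_j\ge L/2$ on $[-L,0]$ for $j\in S$. On this interval $Z'_{S^c}$ therefore dominates the $\Gamma_{S^c}$-reflection of $X_{S^c}$ started from zero.

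Let $\beta_j=L^{-1/2}\mathbf 1\{j\notin U_S\}$, and let $A$ be the event that
$$
|W(-L,t]-\beta(t+L)|\le\eps_1\sqrt L,\qquad -L\le t\le-\ell^2.
$$
By Brownian scaling, $\pr(A)\ge\eps$. If $\eps_1$ is small, \eqref{lin} and (R1) show that, on $A$, we have $Z'_j(-\ell^2)\ge\ell^3/2$ for all $j\notin U_S$. These coordinates then stay above $\ell^3/4$ until time $0$. If $S$ is unsafe, this gives $c\cdot Z'(0)>\ell^2\ge u$. If $S$ is safe, it shows that $Z'_U(0)$ dominates the $\Gamma_U$-reflection of $X_U$ started from zero at time $-\ell^2$, which is independent of $A$. In both cases $\varphi_S\ge\eps G_S(u)-Ce^{-\eps\ell^2}$, as required.

(c) Let $A$ now be the event that $c\cdot Z'(0)>u-\rho$ and $|W(-\rho,t]|\le\ell\sqrt\rho$ on $[-\rho,0]$. Then $\pr(A)\ge\varphi_S(u-\rho;\bt,\by)-Ce^{-\eps\ell^2}$. On $A$, some coordinate $Z'_i$ with $i\in I$ is positive throughout $[-\rho,0]$. Add the drift $M\mathbf 1$ to $W$ on this interval, where $M=2/\min_{i\in I}c_i$. By (R2), no coordinate of $Z'$ decreases and no regulator increases. The $i$th regulator remains constant on $[-\rho,0]$, so $Z'_i(0)$ gains at least $M\rho$. Thus the shift maps $A$ into $\{c\cdot Z'(0)>u+\rho\}$. On $A$ its Cameron--Martin density is $\exp(O(\ell\sqrt\rho))=1+o(1)$.
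\end{proof}

\subsection{Decomposition of the queue-length process}
We now measure time in units of $a^{-2}$ and put $q(t)=aQ^{(a)}(t/a^2)$, $t\in\mathbb R$. The \emph{size} of a service is $a\sigma$. A service of size $y$ at node $k$ lasts $ay/\mu_k$ in the new time. Fix $\eta\in(0,1/10)$ such that $\e\sigma_k^{2+10\eta}<\infty$ for all nodes.

Given a threshold $K$, call a service \emph{long} if $\sigma>K$, and put $\sigma^*=\sigma\mathbf 1\{\sigma>K\}$. Let $\sigma'=\sigma$ if $\sigma\le K$. Otherwise let $\sigma'$ be an independent sample from the law of $\sigma$ given $\sigma\le K$. Then $\sigma'$ is independent of $\sigma^*$, and $0\le1-\e\sigma'\le\e\sigma^*$. We say that the server is \emph{blocked} during the initial part $\sigma-\sigma'$ of a service and \emph{working} during the remaining part $\sigma'$.

Let $Y_k$ and $O_k$ be the idle time and the blocked time of node $k$, multiplied by $\mu_k/a$. Let $\xi^k(s,t]$ be $a$ times the sum of the vectors $\phi_k$ over completions in $(s,t]$, plus $R_k\mu_k/a$ times the working time in $(s,t]$. Since $\sum_k\mu_kR_k=aRb$, equation \eqref{eq} holds with $\xi=\sum_k\xi^k$.

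Let $N_k(s,t]$ be the number of services begun at $k$ in $(s,t]$. Summing over these services, we have
\begin{align}
\xi^k(s,t]&=a\sum\zeta_{k,n}+O(aK),\qquad \zeta_{k,n}=\phi_{k,n}+\sigma'_{k,n}R_k,\label{xi}\\
\chi_k(s,t]&:=aN_k(s,t]-\frac{\mu_k(t-s)}a+(Y_k+O_k)(s,t]=a\sum(1-\sigma'_{k,n})+O(aK).\label{chi}
\end{align}
The errors come from the services in progress at $s$ and $t$. The summands are bounded by $CK$, have bounded variances, and have means $O(\e\sigma_k^*)$.

Let $\mathcal F_t$ be the history up to time $t$, including all variables attached to the services begun by then. The services begun after $t$ form i.i.d.\ sequences, one for each node, which are independent of each other and of $\mathcal F_t$.

In the next two lemmas $m\ge\ell^2$, $x=m/a$, $K=x^{1-\eta+o(1)}$, and $\delta>0$ is any fixed number. Note that $m/\ln x\to\infty$ and
\begin{equation}\label{mean}
\e\sigma_k^*/a\le CxK^{-1-10\eta}\le x^{-7\eta}.
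\end{equation}
Put $n(r)=\lceil2ra^{-2}\max_k\lambda_k\rceil$. We write $O(x^{-\infty})$ for a quantity that is $O(x^{-p})$ for every $p$.

\begin{lemma}\label{l.noise}
Outside an event of probability $O(x^{-\infty})$,
$$
|\xi(-r,0]|+\sum_k|\chi_k(-r,0]|\le\delta(r\vee m)\qquad\text{for all }r\ge0,
$$
and consequently $N_k(-r,0]\le n(r)$ for all $r\ge m$.
\end{lemma}
\begin{proof}
Let $r=2^im$, and consider the first $n(r)$ services begun at node $k$ after $-r$. Fix $\delta'>0$. By \eqref{mean} and Bernstein's maximal inequality, all partial sums of $\zeta_{k,n}$ and of $1-\sigma'_{k,n}$ are at most $\delta'r/a$ in norm, except with probability
$$
C\exp\big(-\eps2^i\min(m,x/K)\big).
$$
The sum of these bounds over $i\ge0$ is $O(x^{-\infty})$. Otherwise the $n(r)$ services contain too much work for all of them to begin by time $0$. Now use \eqref{xi} and \eqref{chi} with $\delta'$ small.
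\end{proof}

Let $B_j(r)$ be the total size of the long services begun at station $j$ in $(-r,0]$. Call $j$ \emph{loud at scale $m$} if $B_j(r)>\delta r$ for some $r\ge m$.

Suppose that $B_j(r)\le2\delta r$ for all $r\ge m$. A long service begun at $-r'\le-m$ then lasts at most $Car'\le r'/3$. So, for $r\ge m$, only services begun after $-3r/2$ can block $j$ during $(-r,0]$, and
\begin{equation}\label{OB}
O_j(-r,0]\le B_j(3r/2)\le3\delta r,\qquad r\ge m.
\end{equation}

\begin{lemma}\label{l.loud}
A station outside $H$ is loud at scale $m$ with probability $O(x^{-\infty})$. For every $p$ there is $C$ such that, for $S\subset H$ and $m_j\ge m$,
$$
\pr(\text{each }j\in S\text{ is loud at scale }m_j)\le C\prod_{j\in S}h_j(m_j)+Cx^{-p}.
$$
\end{lemma}
\begin{proof}
A sum of independent variables with values in $[0,y]$ and total mean $M$ exceeds $v$ with probability at most $(eM/v)^{v/y}$, by Chernoff's bound. Consider $n(r)$ independent services at one station, where $r\ge m$, and fix $\delta'>0$. By \eqref{mean}, for all $p'\ge1$,
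\begin{equation}\label{FN}
\pr\Big(\sum a\sigma^*_n>\delta'r,\ \max a\sigma_n\le\delta'r/p'\Big)\le x^{-\eta p'}.
\end{equation}
For $r=2^im_j$, let $A_{j,i}$ be the event that $\sum a\sigma^*_n>\delta r/2$, the sum being over the first $n(r)$ services begun at $j$ after $-r$. On the event of Lemma~\ref{l.noise}, loudness of $j$ at scale $m_j$ implies some $A_{j,i}$ with $i\ge0$. Taking $p'=p_0+i$ in \eqref{FN}, we obtain
$$
\sum_i\pr(A_{j,i})\le\sum_in(2^im_j)\olF_j\Big(\frac{\delta2^im_j}{2a(p_0+i)}\Big)+2x^{-\eta p_0}.
$$
The sum on the right is at most $Ch_j(m_j)$ if $j\in H$, and is $O(x^{-\infty})$ otherwise.

It remains to check that events $A_{j,i_j}$ at different stations are independent. Let station $j$ have the latest starting time $t$. The sequences defining the other events are functions of $\mathcal F_t$ and of the services begun after $t$ at the other stations. The sequence at $j$ is independent of all these. Now use induction.
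\end{proof}

We shall also need that, for every node $k$ and time $t$,
\begin{equation}\label{prog}
\pr(\text{a long service is in progress at $k$ at time }t)\le C\e\sigma_k^*.
\end{equation}
To see this, return to the original time scale and take $t=0$. If the $n$th service begun after $-r-1$ begins by $-r$, then its $n-1$ predecessors have $\sum\sigma\le\mu_k$. So the expected number of long services that begin in $(-r-1,-r]$ and last until $0$ is at most $C\olF_k(K\vee\mu_kr)$. Summing over integers $r\ge0$ gives \eqref{prog}.

\subsection{Coupling with Brownian motion}
For the rest of Section~\ref{s.gen} we take $K=a^{\eta-1}$. Then Lemmas~\ref{l.noise} and~\ref{l.loud} apply for $\ell^2\le m\le3T$, and
\begin{equation}\label{trunc}
a^{-2}\olF_k(K)+\e[\sigma_k^2;\sigma_k>K]\le Ca^{7\eta},\qquad a^{-2}\e\sigma_k^*\le K.
\end{equation}
A quantity is called \emph{negligible} if it is $O(ah_H(1))$, and an event is negligible if its probability is. Since $h_H(1)=a^{w_H+o(1)}$, a sufficiently high fixed power of $a$ is negligible. Put
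$$
\gamma=a^{\eta/2},\qquad\Delta\sim a^{\eta/4},\qquad\kappa=\ell\sqrt\Delta,\qquad\rho=a^{\eta/10},
$$
where $T/\Delta$ is an integer. Then $\gamma T/\Delta=o(\kappa)$ and $\kappa=o(\rho)$.

Divide $(-3T,0]$ into blocks of length $\Delta$. Give each node, in each block, a fresh independent stack of variables $(\sigma,\sigma',\phi)$. Services begun in a block are read in order from its stack, and unused entries are discarded. This does not change the law of the network.

Put $n_k=\lfloor\lambda_k\Delta a^{-2}\rfloor$, and call the first $n_k+\lfloor2/a\rfloor$ entries of a stack at node $k$ \emph{items}. Give every item an independent \emph{time}, uniformly distributed in its block. Let $\mathcal G$ be generated by $\mathcal F_{-3T}$ and by the times and the variables $\sigma^*$ of all items.

\begin{lemma}\label{l.coup}
One can construct $W$ on $[-3T,0]$ so that its increments after any block endpoint $s$ are independent of $\mathcal G\vee\mathcal F_s$, and so that the following holds outside a negligible event. In every block $(s,t]$, with $v_k=(Y_k+O_k)(s,t]$,
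\begin{itemize}
\item[(a)] $n_k-(1+v_k)/a\le N_k(s,t]\le n_k+1/a$;
\item[(b)] the oscillations of $\xi$ and $W$ on $[s,t]$ are at most $C\kappa$;
\item[(c)] for every station $j$,
$$
|\xi_j(s,t]-W_j(s,t]|\le\gamma\Big(1+v_j+\sum_kp_{kj}v_k\Big).
$$
\end{itemize}
\end{lemma}
\begin{proof}
By Bernstein's inequality and \eqref{trunc}, outside an event of probability $a^{-C}e^{-\eps\ell^2}$, the sums of $\zeta$ and of $1-\sigma'$ over any $n$ consecutive items of any stack have norm at most
\begin{equation}\label{mod}
\ell\sqrt n+\ell^2K\le C\kappa/a.
\end{equation}
The items of a stack then have $\sum\sigma'>\mu_k\Delta a^{-2}+K$, so only items are used. Now \eqref{chi} gives (a), and \eqref{xi} gives (b) for $\xi$. By (a) and \eqref{mod},
\begin{equation}\label{short}
\Big|\xi^k(s,t]-a\sum_{n\le n_k}\zeta_{k,n}\Big|\le\ell\sqrt{a(1+v_k)}+C\ell^2a^\eta=o(\gamma)(1+v_k).
\end{equation}
The $j$th coordinate of the vector on the left is zero unless $k=j$ or $p_{kj}>0$.

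We use Zaitsev's theorem \cite{Zai} in its coupling form. A sum of independent centred vectors in $\mathbb R^d$, each bounded by $\tau$, can be coupled, for a given $v>0$, with a centred Gaussian vector of the same covariance so that their distance exceeds $v$ with probability at most $Ce^{-\eps v/\tau}$. The constants depend only on $d$.

Apply this, after centring, to $\Xi=a\sum_k\sum_{n\le n_k}\zeta_{k,n}$, with $\tau=Ca^\eta$ and $v=a^{2\eta/3}$. By \eqref{trunc}, $\Xi$ has mean $O(a^\eta)$ and covariance $\Delta(\Lambda+O(a^{7\eta}))$. We obtain an $N(0,\Delta\Lambda)$ vector $W(s,t]$ which is within $o(\gamma)$ of $\Xi$, except with probability $Ce^{-\eps\ell^2}$. Together with \eqref{short}, this proves (c).

Carry out this construction independently in each block, using only $\Xi$ and extra randomness, and interpolate by independent Brownian bridges. The independence claim holds because $(\sigma',\phi)$ is independent of $\sigma^*$. The Gaussian tail bound gives (b) for $W$.
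\end{proof}

\subsection{Configurations of long services}
Call station $j$ \emph{old} if $B_j(r)-B_j(3T)>\delta r$ for some $r\ge3T$. Call it \emph{active} if it is old, or if it has an item whose size $y$ and time $t$ satisfy
\begin{equation}\label{wit}
y>\max(1,|t|/\ell^3).
\end{equation}
Let $\mathsf S$ be the set of active stations. Let $\mathcal R$ be the event that
\begin{itemize}
\item[(i)] no station is old, and no source has a long service in progress at time $-3T$;
\item[(ii)] long items occur only at stations of $H$, at most one at each;
\item[(iii)] every long item has size in $(1,\sqrt T]$, time in $[-T,-\rho]$, and position in its stack at most $n_j-a^{-3/2}$;
\item[(iv)] the times of the long items are at least $\rho$ apart.
\end{itemize}
Both $\mathsf S$ and $\mathcal R$ are $\mathcal G$-measurable. By \eqref{trunc}, the expected number of long items is at most $CTa^{7\eta}\le a^{\eta}$. Hence there is a constant $N_0$ such that there are at most $N_0$ long items outside a negligible event.

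\begin{lemma}\label{l.irr}
The event $\{\mathsf S\not\subset H\}$ is negligible, and $\pr(\mathsf S=S,\mathcal R^c)\le T^{-\eps}h_S(1)$ for $S\subset H$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{l.loud} and the moment assumption. For $j\in H$, the expected number of items satisfying \eqref{wit} is at most
$$
Ca^{-2}\int_0^\infty\olF_j\big(a^{-1}\max(1,t/\ell^3)\big)\,dt\le C\ell^3h_j(1).
$$
By Lemma~\ref{l.loud}, all stations of a set $S_1\subset H$ are old with probability at most $CT^{-|S_1|}h_{S_1}(1)$. Items are independent of each other and of $\mathcal F_{-3T}$. So the probability that $\mathsf S=S$ and some station is old is at most $C\ell^{3d}T^{-1}h_S(1)$.

If $\mathsf S=S$ and no station is old, choose at each $j\in S$ an item satisfying \eqref{wit}. If $\mathcal R$ fails, one of the following occurs.

First, a chosen item may have size greater than $\sqrt T$. By \eqref{wit}, this includes the case of a time before $-T$. The expected number of such items at $j$ is at most $CTa^{-2}\olF_j(\sqrt T/a)\le T^{-\eps}h_j(1)$, because $\alpha_j>2$.

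Second, a chosen item may have time in $(-\rho,0]$ or position beyond $n_j-a^{-3/2}$, or two chosen items may violate (iv). The expected number of such choices is at most $C(\rho+\sqrt a/\Delta)T^dh_S(1)$.

Third, there may be a further long item, or a long service at a source at time $-3T$. By independence and \eqref{prog}, this has probability at most $Ca^\eta\ell^{3d}h_S(1)$.

It remains to note that $T$ grows faster than any power of $\ell$ and slower than any positive power of $1/a$.
\end{proof}

The next lemma is the key estimate. Put $E_u=\{c\cdot q(0)>u\}$.

\begin{lemma}\label{l.cond}
Let $S\subset H$, and let $A\in\mathcal G$ satisfy $A\subset\{\mathsf S=S\}$. Then, uniformly in $u$ and $A$,
$$
\pr(E_u\cap A)\le CG_S(u)\pr(A)+O(ah_H(1)).
$$
\end{lemma}
\begin{proof}
We may assume that $S$ is safe. Put $U=U_S$, and let $-T_0$ be a block endpoint with $T_0\in[\ell^2,\ell^2+1]$. We work outside the negligible events described above. A station $j\in U$ is not active, so
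$$
B_j(r)\le N_0\max(1,(r+1)/\ell^3)+\delta r\mathbf 1\{r\ge3T\}\le2\delta r,\qquad r\ge T_0.
$$
By \eqref{OB} and Lemmas~\ref{l.stab} and~\ref{l.noise},
\begin{equation}\label{init}
O_j(-T_0,0]\le N_0\quad(j\in U),\qquad|q_U(-T_0)|\le C_0\delta T_0.
\end{equation}

Insert Lemma~\ref{l.coup}(c) into \eqref{eq}. For a block $(s,t]$ and $j\in U$ we get
$$
q_j(s,t]\le X_j(s,t]+\gamma+(1+\gamma)v_j-(1-\gamma)\sum_kp_{kj}v_k.
$$
The uncontrolled quantities $v_k$, $k\notin U$, have non-positive coefficients and can be dropped. With $\widehat R=(1+\gamma)\mathrm{Id}-(1-\gamma)P_U^\top$, this gives
\begin{equation}\label{sub}
q_U(s,t]\le X_U(s,t]+\gamma\mathbf 1+2O_U(s,t]+\widehat RY_U(s,t].
\end{equation}
If $Y_j(s,t]>0$, then $q_j$ vanishes somewhere in the block. Applying \eqref{eq} from its last zero, and using Lemma~\ref{l.coup}(b) and \eqref{init}, we see that $q_j(t)\le C$.

Define a step function $\widetilde q$ on $[-T_0,0]$ as follows. It starts at $q_U(-T_0)$. At the end $t$ of a block, $\widetilde q_j(t)=0$ if $Y_j(s,t]>0$, and $\widetilde q_j(t)=q_j(t)$ otherwise. Then $|\widetilde q-q_U|\le C$ at the block endpoints. By \eqref{sub}, $\widetilde q$ solves the reflection problem with matrix $\widehat R$, with $Y_U$ sampled at the endpoints as its regulator, for an input of the form
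$$
q_U(-T_0)+X_U(-T_0,\cdot\,]+V_1-V_2.
$$
Here $V_2$ is non-decreasing and starts at zero, and $|V_1|\le C$ because $\gamma T_0/\Delta\to0$.

Properties (R1) and (R2) hold for $\widehat R$, uniformly in $\gamma$. Hence $q_U(0)\le\widehat Z(0)+C\mathbf 1$, where $\widehat Z$ is the $\widehat R$-reflection of $q_U(-T_0)+X_U(-T_0,\cdot\,]$. By (R1) and Lemma~\ref{l.coup}(b), its regulator satisfies $|\widehat Y|\le CT_0/\Delta$, so $|(\widehat R-R_U)\widehat Y|\to0$. Another application of (R1) gives
$$
q_U(0)\le\Gamma_U\big(q_U(-T_0)+X_U(-T_0,\cdot\,]\big)(0)+C\mathbf 1.
$$
Now condition on $\mathcal G\vee\mathcal F_{-T_0}$ and use \eqref{init} and (R3). Up to a negligible term, $\pr(E_u\cap A)\le G_S(u-C)\pr(A)$. Lemma~\ref{l.bm}(a) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t.gen}}
The bounds \eqref{Jb} were proved in Lemma~\ref{l.bm}. Put
$$
\Sigma(u)=\sum_{S\subset H}h_S(1)G_S(u).
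$$
As $H$ is unsafe, $\Sigma(u)\ge h_H(1)$. So negligible terms are $O(a\Sigma(u))$, and \eqref{Jb} gives
\begin{equation}\label{low}
\sum_{S\subset H}J_S(a,u)\ge\ell^{-C}\Sigma(u),\qquad u\le\ell^2.
\end{equation}
By Lemmas~\ref{l.irr} and~\ref{l.cond},
\begin{equation}\label{irr}
\pr(E_u\cap\mathcal R^c)\le CT^{-\eps}\Sigma(u).
\end{equation}

We now work on $\mathcal R$, outside a negligible event. Let $\mathsf S'$ be the set of stations with a long item, and let $\bt,\by$ be the times and sizes of these items. Every station has $B_j(r)\le2\delta r$ for $r\ge2T$. Lemma~\ref{l.stab}, with $S=\emptyset$, gives $|q(-2T)|\le2C_0\delta T$. By (i) and the argument for \eqref{OB}, only the long items can cause blocking in $(-2T,0]$.

By (R1) and Lemma~\ref{l.coup}(b), $(Y_k+O_k)(-2T,0]\le CT/\Delta$ for all $k$. This has two consequences. First, summing Lemma~\ref{l.coup}(c) over the blocks gives
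$$
\sup_{-2T\le t\le0}|\xi(-2T,t]-W(-2T,t]|\le C\gamma T/\Delta+C\kappa\le C\kappa.
$$
Second, since $T/\Delta=o(a^{-1/2})$, Lemma~\ref{l.coup}(a) and (iii) show that every long item is used. The blocking caused by the item at $j$ takes place within $2\Delta$ of $t_j$, and increases $O_j$ by $y_j+O(aK)$. By (R1) and Lemma~\ref{l.jump}(a),
$$
|q(0)-Z'(0)|\le C\kappa=o(\rho),
$$
where $Z'$ starts from $q(-2T)$ and is the reflection of $X$ with jumps $y_jR_j$ at the times $t_j$.

Condition on $\mathcal G\vee\mathcal F_{-2T}$. There are no jumps before $-T$, so by (R3) the law of $Z'(-T)$ is stationary up to a negligible error. Thus, up to negligible terms, $\pr(E_u\cap\mathcal R)$ lies between the two quantities $\e[\varphi_{\mathsf S'}(u\pm\rho;\bt,\by);\mathcal R]$. By Lemma~\ref{l.bm}(c), uniformly in $u\ge u_0>0$,
$$
\pr(E_u\cap\mathcal R)=(1+o(1))\e[\varphi_{\mathsf S'}(u;\bt,\by);\mathcal R]+O(a\Sigma(u)).
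$$

Condition (i) is independent of the items and has probability $1-o(1)$. The probability that there are no long items also tends to one. Hence the distribution of $(\bt,\by)$ on $\mathcal R\cap\{\mathsf S'=S\}$ is $1+o(1)$ times the measure in \eqref{defJ}, restricted to times at distance at least $\rho$ from each other and from $0$. The omitted part has mass at most $C\rho T^dh_S(1)$, and $\varphi_S\le G_S$ on it. Together with \eqref{irr}, this gives
$$
\pr(E_u)=(1+o(1))\sum_{S\subset H}J_S(a,u)+O(T^{-\eps}\Sigma(u)).
$$
In view of \eqref{low}, this proves \eqref{gen} for $u_0\le u\le\ell^2$. For $u\le u_0$, both sides of \eqref{gen} lie between $G_\emptyset(u_0)-o(1)$ and $1+o(1)$. Finally, $G_\emptyset(u_0)\to1$ as $u_0\to0$, by (R3). \qed

\section{Proof of Theorem~\ref{t.main}}\label{s.main}
We first examine the constants $C_S$. We then identify $J_S$ for $S\in\mathcal M$, and treat the zone $u\ge\ell^2$. Let $\nu_S$ be the measure in \eqref{defC}, and put
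$$
\mathcal D_S=\{(\bt,\by):y_j>\delta(1\vee|t_j|)\text{ for all }j\in S\}.
$$

\begin{lemma}\label{l.const}
Let $S\in\mathcal M$. The indicator in \eqref{defC} vanishes outside $\mathcal D_S$ and is continuous $\nu_S$-almost everywhere. The constant $C_S$ is finite, and it is positive if $b$ is non-degenerate. The degenerate vectors $b$ lie in finitely many hyperplanes.
\end{lemma}
\begin{proof}
Suppose that $y_j\le\delta(1\vee|t_j|)$. The set $S\setminus\{j\}$ is safe, and $j$ is the only station of $U_{S\setminus\{j\}}$ that can have a jump. Lemma~\ref{l.stab}, with $m=1$ and $\xi=0$, gives $c\cdot\bar q^{\bt,\by}(0)<1$. Hence $C_S\le\nu_S(\mathcal D_S)<\infty$.

The function $c\cdot\bar q^{\bt,\by}(0)$ is continuous where the times are distinct, and is homogeneous of degree one in $(\bt,\by)$. The set where it equals one meets each ray at most once, and so has measure zero.

On $\mathcal B_S$ we have $\bar q_j(0)\ge1$ for $j\in S$. By (R2) and \eqref{lin}, we also have $\bar q_i(0)\ge(P^\top z^S)_i-z_i^S$ for $i\notin S$. If $b$ is non-degenerate, $c\cdot\bar q(0)$ is therefore bounded away from zero on $\mathcal B_S$. It then exceeds one on a dilation of this box, so $C_S>0$.

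If $b$ is degenerate, then $(P^\top z^S)_i=b_i$ for some $S$ and some $i\notin S$. Put $V=U_S^c\setminus\{i\}$. Then $z^S=b$ on $V$ and $z^S=P^\top z^S$ outside $V$. Solving these linear equations expresses $b_i=z_i^S$ as a linear function of $b_V$, which depends only on $V$ and $i$.
\end{proof}

\begin{lemma}\label{l.mid}
For $S\in\mathcal M$, uniformly in $\ell^{3/4}\le u\le\ell^2$,
$$
J_S(a,u)=(C_S+o(1))h_S(u).
$$
\end{lemma}
\begin{proof}
We have $|W(-r,0]|\le\delta(r\vee u)$ for all $r\ge0$, except with probability $Ce^{-\eps u}$. Applying Lemma~\ref{l.stab} as in the previous proof, now with $m=u$ and $\xi=W$, we get $\varphi_S(u;\bt,\by)\le Ce^{-\eps u}$ outside $u\mathcal D_S$. This part of \eqref{defJ} contributes at most $CT^de^{-\eps u}h_S(1)=o(h_S(u))$.

On $u\mathcal D_S$, divide the variables by $u$ and the measure by $h_S(u)$. By regular variation and Potter's bounds, the resulting finite measures on $\mathcal D_S$ converge weakly to the restriction of $\nu_S$. By (R1), $u^{-1}Z^{u\bt,u\by}(0)-\bar q^{\bt,\by}(0)\to0$ in probability, uniformly on bounded sets. The claim now follows from Lemma~\ref{l.const}.
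\end{proof}

\begin{lemma}\label{l.far}
For every $b$, as $a\to0$, uniformly in $u\ge\ell^2$,
$$
\pr(c\cdot Q^{(a)}>u/a)=\sum_{S\in\mathcal M}(C_S+o(1))h_S(u).
$$
\end{lemma}
\begin{proof}
We argue along an arbitrary sequence with $a\to0$ and $u\ge\ell^2$. Put $x=u/a$ and $K=x^{1-\eta}$, and use Lemmas~\ref{l.noise} and~\ref{l.loud} with $m=u$. Since $h_H(u)\ge x^{-C}$, we may ignore events of probability $O(x^{-p})$ for a large fixed $p$. Note also that $h_j(u)\to0$.

If the set of stations loud at scale $u$ is safe, then $E_u$ does not occur, by \eqref{OB} and Lemma~\ref{l.stab}. So on $E_u$ all stations of some $S\in\mathcal M$ are loud at scale $u$. Fix a large $L$. By Lemma~\ref{l.loud}, the probability that in addition one of them is loud at scale $Lu$ is at most $(C/L+o(1))h_S(u)$, where $C$ does not depend on $L$. Otherwise $B_j(Lu)>\delta u$ for all $j\in S$.

Consider at each node the first $n=n(Lu)$ services begun after $-Lu$. Let $A_S$ be the event that, at each $j\in S$, one of these services has size greater than $\delta_1u$. If the constant $\delta_1<\delta$ is small enough, \eqref{FN} shows that
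\begin{equation}\label{red}
\pr\Big(E_u\setminus\bigcup_{S\in\mathcal M}A_S\Big)\le(C/L+o(1))\sum_{S\in\mathcal M}h_S(u).
\end{equation}
The probability of $A_S$ is of order $h_S(u)$. For distinct $S,S'\in\mathcal M$ we have $\pr(A_S\cap A_{S'})=O(h_{S\cup S'}(u))=o(h_S(u))$. It remains to find $\pr(E_u\cap A_S)$.

Condition on $A_S$. With probability tending to one, each $j\in S$ has exactly one service of size greater than $\delta_1u$ among its $n$ services. Call it marked. Let $uy_j$ be its size, let $i_j$ be its position in the sequence, and put $t_j=-L+i_ja^2/(\lambda_ju)$. By regular variation, the distribution of $(\bt,\by)$ on $A_S$, divided by $h_S(u)$, converges weakly to
$$
\prod_{j\in S}\lambda_j\,dt_j\,\alpha_jy_j^{-\alpha_j-1}dy_j\quad\text{on}\quad\prod_{j\in S}[-L,L_j]\times(\delta_1,\infty),
$$
where $L_j=L(2\max_k\lambda_k/\lambda_j-1)>0$. The following statements hold in conditional probability.

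First, $q(-Lu)=o(u)$, and no long service is in progress at $-Lu$. Indeed, $A_S$ is independent of $\mathcal F_{-Lu}$. Lemmas~\ref{l.stab}, \ref{l.noise} and~\ref{l.loud}, with $S=\emptyset$ and arbitrarily small $\delta$, show that $q(0)/u\to0$ in probability. Now use stationarity and \eqref{prog}.

Second, the unmarked long services among those considered have total size $o(u)$, since $an\e\sigma_k^*=o(u)$ by \eqref{mean}.

Third, the increments of $\xi$ and $\chi_k$ on $[-Lu,0]$ are uniformly $o(u)$, by Lemma~\ref{l.noise}.

By (R1), it follows that $(Y_j+O_j)(-Lu,0]=O(u)$ in probability. Then \eqref{chi} gives
$$
a^2N_j(-Lu,tu]/u=\lambda_j(t+L)+o(1),\qquad -L\le t\le0.
$$
So the marked service at $j$ begins at time $u(t_j+o(1))$ if $t_j<0$, and after time $0$ if $t_j>0$. It lasts $O(au)=o(u)$.

By (R1) and Lemma~\ref{l.jump}(a), $q(0)/u$ is within $o(1)$ of the value at $0$ of the fluid path with those jumps for which $t_j<0$. If some jump is missing, the remaining stations form a safe set, and $c\cdot\bar q(0)<1$ by Lemma~\ref{l.stab}. Using Lemma~\ref{l.const}, we conclude that
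$$
\frac{\pr(E_u\cap A_S)}{h_S(u)}\to\nu_S\big\{c\cdot\bar q^{\bt,\by}(0)>1,\ \min_jt_j\ge-L\big\}.
$$
The right-hand side tends to $C_S$ as $L\to\infty$. Together with \eqref{red}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The claim about $C_S$ is contained in Lemma~\ref{l.const}. Put $u=ax$.

Let $u\le\ell^{3/4}$. By Lemma~\ref{l.bm}(a), $G_\emptyset(u)=a^{o(1)}$. For $S\ne\emptyset$, both $J_S(a,u)$ and $h_S(u)\mathbf 1\{u\ge1\}$ are at most $a^{w_S+o(1)}$. By Theorem~\ref{t.gen}, both sides of \eqref{main} are equivalent to $G_\emptyset(u)$.

Let $\ell^{3/4}\le u\le\ell^2$. An unsafe set $S\notin\mathcal M$ strictly contains some $S'\in\mathcal M$, and then $J_S(a,u)\le CT^dh_S(1)=o(h_{S'}(u))$. So \eqref{main} follows from Theorem~\ref{t.gen} and Lemma~\ref{l.mid}.

Let $u\ge\ell^2$. For safe $S$, including $S=\emptyset$, \eqref{Jb} and (R3) give $J_S(a,u)\le Ce^{-\eps u}=O(x^{-\infty})$. So \eqref{main} follows from Lemma~\ref{l.far}.
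\end{proof}

\section{Proofs of Corollary~\ref{c.two} and Corollary~\ref{c.trans}}\label{s.cor}
\begin{proof}[Proof of Corollary~\ref{c.two}]
Every non-empty subset of $H$ meets $I$. So there are no mixed terms, $\mathcal M$ consists of the singletons of $H$, and $b$ is non-degenerate. By homogeneity, $c\cdot\bar q^{-t,y}(0)=yf_j(t/y)$. Substituting $t=y\tau$, we obtain
$$
C_{\{j\}}=\lambda_j\int_0^\infty d\tau\int_{1/f_j(\tau)}^\infty\alpha_jy^{-\alpha_j}dy=\frac{\lambda_j\alpha_j}{\alpha_j-1}\int_0^\infty f_j(\tau)^{\alpha_j-1}d\tau.
$$
It remains to use Karamata's relation $x\olF_j(x)\sim(\alpha_j-1)\olF_j^I(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.trans}]
Let $S$ be safe. The reflection matrix of $Z^S$ is an M-matrix, so by Majewski's theorem \cite{Maj} the laws of $Z^S/u$ satisfy a large deviation principle with speed $u$. By scaling, the rate function is homogeneous of degree one. Its infima over $\{c\cdot q>1\}$ and $\{c\cdot q\ge1\}$ therefore coincide, and $\theta_S$ exists. It is positive by (R3) and finite by Lemma~\ref{l.bm}(a).

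Thus, for every $S\subset H$, we have $\ln G_S(u)=-\theta_Su+o(\ell)$ uniformly in $u\le C\ell$. By \eqref{Jb},
$$
J_S(a,s\ell)=a^{w_S+\theta_Ss+o(1)}
$$
uniformly for bounded $s\ge0$. Now (i) follows from Theorem~\ref{t.gen}.

If $s<s_*$, then $w_S+\theta_Ss'-\theta_\emptyset s'$ is bounded away from zero for all $S\ne\emptyset$ and $s'\in[0,s]$, and it is positive. If $s>s_*$, it is negative at $s'=s$ for some $S$. This proves (ii).

For (iii), the last sum in \eqref{main} equals $a^{w_*+o(1)}$ when $1\le ax\le\ell^2$. If $s>s^*$, then $w_S+\theta_Ss>w_*$ for all safe $S$. Since $J_S(a,u)$ is non-increasing in $u$, the safe terms are of smaller order for $s\ell\le ax\le\ell^2$. The range $ax\ge\ell^2$ is covered by Lemma~\ref{l.far}. If $s<s^*$, then $\psi(s)<w_*$, and (i) applies.
\end{proof}

\end{document}
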